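# The ZX&-calculus in every dimension: completeness and finite axiomatisability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We axiomatise the ZX&-calculus over an arbitrary finite commutative ring $R$, with the copy spider, addition, multiplication and constants as generators. The axioms are complete for the interpretation in matrices over $\mathbb N$, and a finite complete set of axioms exists if and only if $R$ is local. The proof identifies diagrams with finitely presented algebras, which two further laws reduce to finite sets. By adjoining a zero test and weights, we present the $d^n\times d^m$ matrices over any commutative semiring $S$, for every $d\ge2$. This prop is finitely presented exactly when $S$ is. By adjoining a character instead, we obtain a complete axiomatisation of the phase-free qudit ZH-calculus over every finite field and every $\mathbb Z/d$. Over $\mathbb Z/d$, finitely many axioms suffice if and only if $d$ is a prime power.

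## 1 Introduction

This paper extends Comfort's completeness theorem for the ZX&-calculus [5] from bits to all finite dimensions, and determines when the extension can be finite. That theorem presents the $2^n\times2^m$ matrices over $\mathbb N$ using copying and the arithmetic of $\mathbb F_2$. We prove three results.

1. For every finite commutative ring $R$, the ZX&-calculus over $R$ has an explicit complete axiomatisation. If $R$ is local, the axiomatisation is finite and the calculus is universal for matrices over $\mathbb N$. Otherwise no finite set of sound equations is complete (Theorem 4.6).
2. For every $d\ge2$, a presentation of a commutative semiring $S$ yields a presentation of the $d^n\times d^m$ matrices over $S$. A finite one exists if and only if $S$ is finitely presented (Theorem 4.8).
3. The phase-free ZH-calculus over $\mathbb F_q$ or $\mathbb Z/d$ has an explicit complete axiomatisation. It is finite for $\mathbb F_q$ and for prime powers $d$. For all other $d$ there is no finite one (Theorem 5.5).

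The closest earlier work is the graphical algebraic geometry of Gao, Shaikh and Kissinger [9], which extends Comfort's theorem to finite *fields*. We take two ideas from it: reading diagrams as cospans of algebras, and reaching ZH by adjoining one Fourier state and one scalar. Over a field, the passage from algebras to finite sets rests on the identity $x^q=x$. Over other local rings no polynomial identities can do this (Remark 4.3).

For qubits, Wang [14] proved completeness over all commutative semirings, and he suggested in [15] that this might extend to all dimensions. Over $\mathbb C$, a complete calculus with complex parameters is known in every dimension [12]. The phase-free ZH-calculus is complete for qubits [3]. Its qudit versions were introduced in [13, 4, 8] and proved universal over fields in [13, 8]. Their completeness is left open in [13], and [9, §8.1] records that no complete rule set is known.

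The reader should know props, string diagrams and basic commutative algebra. Rings and semirings are commutative and unital, and $f;g$ is composition in diagrammatic order.

Section 2 relates string diagrams to finitely presented algebras. Section 3 studies congruences on props of matrices, giving a way to change scalars and an obstruction to finite axiomatisation. Section 4 applies these tools to ZX&, and Section 5 to ZH.

## 2 Frobenius algebras and algebraic theories

A **calculus** is a prop given by generators and equations, with a prop morphism $\llbracket-\rrbracket$ to a prop of matrices. It is **complete** when this morphism is faithful and **universal** when it is full. Its generators are **finitely axiomatisable** when some finite set of sound equations between diagrams on them is complete.

Suppose two families of matrices generate the same prop, and choose translations in both directions. A complete set of equations for the first family translates into one for the second, once we also equate each generator of the second with its double translation. For finite families, finite axiomatisability therefore depends only on the prop generated.

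**Definition 2.1.** Let $\mathbb T$ be a one-sorted equational theory. The prop $\mathsf F(\mathbb T)$ has generators $\Delta:1\to2$, ${!}:1\to0$, $\nabla:2\to1$, $\eta:0\to1$, and a generator $o:n\to1$ for each $n$-ary operation of $\mathbb T$. Its equations are:

- **[F.1]** $(\nabla,\eta,\Delta,!)$ is a special commutative Frobenius algebra.
- **[F.2]** $o;\Delta=\Delta_n;(o\otimes o)$ and $o;{!}={!}^{\otimes n}$, where $\Delta_n$ copies $n$ wires.
- **[F.3]** The equations of $\mathbb T$, with variables copied by $\Delta$ and discarded by $!$.

We use two standard facts. By [F.1], any two connected diagrams of the same type built from $\nabla,\eta,\Delta,!$ are equal; this is the *spider theorem* [11]. By [F.2] and [F.3], terms that are equal in $\mathbb T$ give equal diagrams, and substitution of terms is composition [7].

The cup $\eta;\Delta$ and cap $\nabla;{!}$ give a bijection between maps $n\to m$ and **effects** $n+m\to0$. It is therefore enough to study effects. We name their inputs by variables and use a notation resembling path sums [1]:

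- $\phi(t_1,\dots,t_n)$ is $\phi$ precomposed with the terms $t_i$.
- $\phi\psi$ copies the inputs and applies both effects, and $1$ discards all inputs.
- $\sum_y\phi$ plugs $\eta$ into the input $y$.
- $[s=t]$ applies the cap to the terms $s$ and $t$.

*These expressions denote single string diagrams; no formal sums of diagrams are used.* They make sense in any extension of $\mathsf F(\mathbb T)$.

By the two facts above, the product is associative, commutative and unital. Substitution commutes with products and with sums over fresh variables. Sums commute with each other, and $\sum_y\phi\psi=\phi\sum_y\psi$ when $y$ does not occur in $\phi$.

**Lemma 2.2.** *For terms $s,t$, an effect $\phi$, a list of variables $z$, and a variable $y$ not in $t$:*
$$[t=t]=1,\qquad [s=t]=[t=s],\qquad \sum_y[y=t]=1,$$
$$[s=t]\,\phi(s,z)=[s=t]\,\phi(t,z).$$

*Proof.* Take $s,t$ to be fresh variables. The first three equations are speciality, commutativity and unitality. Both sides of the last equal $(\nabla\otimes \mathrm{id});\phi$ by the spider theorem. Now substitute. ∎

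An **$n$-marked algebra** is a finitely presented $\mathbb T$-algebra with a list of $n$ elements. The next proposition is the analogue, for an arbitrary theory, of the cospan theorem of [9] for commutative algebras.

**Proposition 2.3.** *Every effect $n\to0$ of $\mathsf F(\mathbb T)$ has the form $\sum_y\prod_i[s_i(x,y)=t_i(x,y)]$, where $x,y$ are lists of variables. Assign to it the algebra $\langle x,y\mid s_i=t_i\rangle$ marked by $x$. This is a bijection between effects $n\to0$ and isomorphism classes of $n$-marked algebras.*

Appendix A has the proof.

Finite rings are products of local rings, so we also need products of props. A map $n\to m$ in $\prod_j\mathbb P_j$ is a tuple of maps $n\to m$.

Suppose the generating object of each of $\mathbb P_1,\dots,\mathbb P_c$ has a special commutative Frobenius algebra and a state $0$ with $0;{!}=1$. For $f:n\to m$ in $\mathbb P_j$, let $f^{(j)}$ be the tuple with $f$ in position $j$ and $u_{n,m}={!}^{\otimes n};0^{\otimes m}$ elsewhere.

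**Lemma 2.4.** *Let $\sim$ be a congruence on $\prod_j\mathbb P_j$, and write $f\sim_jg$ when $f^{(j)}\sim g^{(j)}$. Then $\sim_j$ is a congruence on $\mathbb P_j$. If $f_j\sim_jg_j$ for all $j$, then $(f_j)_j\sim(g_j)_j$.*

*Proof.* The maps $u_{n,m}$ are closed under composition and tensor, so $f\mapsto f^{(j)}$ preserves both. This gives the first claim. For the second, bend the maps into effects and use $(\phi_j)_j=\prod_j\phi_j^{(j)}$. ∎

## 3 Matrices over semirings

Fix a set $D$ of size $d\ge2$ with two distinct elements $0,1$. For a semiring $S$, let $\mathsf{Mat}_d(S)$ be the prop whose maps $n\to m$ are the matrices $D^n\times D^m\to S$, with the Kronecker product.

Copying basis vectors gives a special commutative Frobenius algebra in this prop. For it, the sums, products and brackets of Section 2 have their literal meaning. In particular, a $\mathbb T$-algebra structure on $D$ gives an interpretation $\mathsf F(\mathbb T)\to\mathsf{Mat}_d(\mathbb N)$, which counts solutions of equations.

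The **weight** of $a\in S$ is the effect $w_a:1\to0$ with $w_a(0)=1$ and $w_a(x)=a$ for $x\ne0$. Let $W:1\to2$ send $|0\rangle$ to $|00\rangle$ and every other basis vector to $|10\rangle+|01\rangle$. Let $\iota_r:D^n\to\{0,1\}\subseteq D$ be the indicator function of $r\in D^n$. Then, for every effect $\phi$,
$$w_{ab}=w_aw_b,\qquad w_{a+b}=W;(w_a\otimes w_b),\qquad \phi(x)=\prod_{r\in D^n}w_{\phi(r)}(\iota_r(x)).\tag{1}$$
The second formula is the addition of the ZW-calculus [10], and the third is the normal form of the ZH-calculus [2].

**Lemma 3.1.** *Let $\sim$ be a congruence on $\mathsf{Mat}_d(S)$, and write $a\approx b$ when $w_a\sim w_b$. Then $\approx$ is a semiring congruence. Matrices whose corresponding entries are related by $\approx$ are related by $\sim$.*

*Proof.* The first two formulas of (1) give the first claim. The third gives the second, after bending wires. ∎

Let $x\vee y$ and $x\wedge y$ in $\{0,1\}$ denote disjunction and conjunction, with every nonzero element of $D$ read as true.

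**Proposition 3.2.** *Let $S$ have generators $G$ and relations $P_i=Q_i$, where $P_i,Q_i$ lie in the polynomial semiring $\mathbb N[G]$. Then $\mathsf{Mat}_d(S)$ is obtained from $\mathsf{Mat}_d(\mathbb N)$ by adjoining an effect $w_g:1\to0$ for each $g\in G$, subject to:*

- **[W.1]** $w_g(0)=1$.
- **[W.2]** $w_g(x)\,w_g(y)=w_g(x\vee y)\,w_g(x\wedge y)$.
- **[W.3]** $w_{P_i}=w_{Q_i}$.

*In [W.3], each side is built by (1), in any fixed way, from the $w_g$ and the $\mathbb N$-matrices $w_0,w_1$.*

The proof, in Appendix B, uses [W.2] as the comparator of a sorting network.

Our negative results come from the freedom to move a scalar across a tensor product.

**Lemma 3.3.** *Suppose a family of generators has two interpretations in complex matrices, and put $\llbracket f\rrbracket=\llbracket f\rrbracket_1\otimes\llbracket f\rrbracket_2$. Suppose that for each prime $\ell$ there are closed diagrams whose pairs of values are $(\ell,1)$ and $(1,\ell)$. Then no finite set of equations is sound and complete for $\llbracket-\rrbracket$.*

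*Proof.* Let $E$ be a finite set of sound equations. For each equation $f=g$ in $E$ with $\llbracket f\rrbracket\ne0$, there is a unique $\lambda\in\mathbb C^\times$ such that
$$\llbracket f\rrbracket_1=\lambda\llbracket g\rrbracket_1,\qquad \llbracket f\rrbracket_2=\lambda^{-1}\llbracket g\rrbracket_2.\tag{2}$$
Let $\Gamma$ be the group generated by these numbers.

Write $f\equiv g$ if $\llbracket f\rrbracket=\llbracket g\rrbracket=0$, or if (2) holds for some $\lambda\in\Gamma$. This is an equivalence relation that contains $E$ and is preserved by composition and tensor. It thus contains every consequence of $E$.

If $E$ were complete, the given closed diagrams would force $\Gamma$ to contain every prime. This is impossible, because subgroups of a finitely generated abelian group are finitely generated. ∎

## 4 ZX&

Let $R$ be a finite ring with $d\ge2$ elements, and take $D=R$. Let $\mathbb A_R$ be the theory of commutative $R$-algebras. Its operations are $+$, $\cdot$ and a constant for each $r\in R$. Its equations are the commutative semiring laws and the addition and multiplication tables of $R$.

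The generators of $\mathsf F(\mathbb A_R)$ are the **ZX& generators over $R$**. For $R=\mathbb F_2$ they give the copy spider, the addition spider, and the *not* and *and* gates.

We begin with a local ring $R$, with residue field $\mathbb F_q$. By Hensel's lemma, $T=\{t\in R:t^q=t\}$ has exactly one element in each residue class. Distinct elements of $T$ differ by units, so $X^q-X=\prod_{t\in T}(X-t)$. The Chinese remainder theorem gives
$$R[X]/(X^q-X)\cong R^T.\tag{3}$$

Choose a composition series of ideals $R=I_0\supset\dots\supset I_k=0$ and elements $\beta_i\in I_{i-1}\setminus I_i$. Each quotient $I_{i-1}/I_i$ is one-dimensional over $\mathbb F_q$. Hence every element of $R$ is uniquely $\beta_1t_1+\dots+\beta_kt_k$ with *digits* $t_i\in T$. Also choose a generator $s$ of each minimal nonzero ideal.

**Definition 4.1.** For local $R$, the prop $\mathsf{ZX\&}_R$ is the quotient of $\mathsf F(\mathbb A_R)$ by:

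- **[D.1]** $\displaystyle\sum_{t_1,\dots,t_k}[x=\beta_1t_1+\dots+\beta_kt_k]\prod_i[t_i^q=t_i]=1$.
- **[D.2]** $[e^2=e]\,[se=0]=[e=0]$, for each chosen $s$.

Here $x$ and $e$ are input wires.

Uniqueness of digits makes [D.1] sound. The only idempotents of $R$ are $0$ and $1$, which makes [D.2] sound. For $R=\mathbb Z/p^k$ these are just two equations, with $q=p$, $\beta_i=p^{i-1}$ and $s=p^{k-1}$.

**Proposition 4.2.** *For local $R$, the interpretation $\mathsf{ZX\&}_R\to\mathsf{Mat}_d(\mathbb N)$ is an isomorphism.*

*Proof.* By Proposition 2.3, write an effect as $\phi(x)=\sum_y\prod_a[f_a(x,y)=0]$ for polynomials $f_a$. Let $v_1,\dots,v_m$ list all the variables, with the $n$ inputs first.

Multiply the product by the left side of [D.1] at each $v_i$, using fresh digits $t_{ij}$. This does not change $\phi$ in $\mathsf{ZX\&}_R$. By (3) and uniqueness of digits,
$$R[v,t]\big/\big(t_{ij}^q-t_{ij},\ v_i-\beta_1t_{i1}-\dots-\beta_kt_{ik}\big)\ \cong\ R^{T^{km}}\ \cong\ R^{R^m},$$
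and $v_i$ becomes the $i$th coordinate function. The algebra of the new expression is therefore
$$\prod_{r\in R^m}R/J_r,$$
where $J_r$ is the ideal generated by the values $f_a(r)$.

Suppose $J_r\ne0$. Then $J_r$ contains one of the chosen elements $s$. Let $e$ be a polynomial representing the idempotent of the factor at $r$. The relations $e^2=e$ and $se=0$ hold in the algebra, so Proposition 2.3 lets us insert their brackets. Now [D.2] replaces these brackets by $[e=0]$, which deletes that factor.

Delete all such factors. What remains is $R^Z$, where $Z\subseteq R^m$ is the common zero set of the $f_a$, marked by the first $n$ coordinates. Up to isomorphism, this marked algebra depends only on the sizes of the fibres of $Z\to R^n$. Those sizes are the entries of $\llbracket\phi\rrbracket$. Proposition 2.3 now gives faithfulness.

For fullness, choose a finite set $Z$ and a map $Z\to R^n$ with any prescribed fibre sizes. The algebra $R^Z$ is finitely presented and is marked by this map. The entry of its effect at $r$ counts the algebra maps $R^Z\to R$ sending the marks to $r$. Since $R$ has no nontrivial idempotents, these maps are the evaluations at points of $Z$ above $r$. ∎

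**Remark 4.3.** For a field, take $\beta_1=s=1$. Then [D.2] follows from Lemma 2.2, and [D.1] says $[x^q=x]=1$. This is the case treated in [5, 9].

For any other local ring, neither law can be dropped.

- Counting solutions in $R[X]/(X^2)$ satisfies [D.2] but violates [D.1] at $X$.
- Interpreting diagrams as ordinary relations on the residue field satisfies [D.1] but violates [D.2], since $s$ becomes $0$.

The second model also satisfies every polynomial identity of $R$, so such identities cannot replace [D.2].

Now let $R=R_1\times\dots\times R_c$ with each $R_j$ local of size $d_j$. Identify $R_j$ with $\epsilon_jR$ for an idempotent $\epsilon_j$. A finitely presented $R$-algebra amounts to a tuple of finitely presented $R_j$-algebras. By Proposition 2.3, projecting the constants therefore gives
$$\mathsf F(\mathbb A_R)\cong\prod_j\mathsf F(\mathbb A_{R_j}).$$
Concretely, for an effect $\phi$ over $R_j$ in the form of Proposition 2.3, one obtains $\phi^{(j)}$ as follows. Multiply both sides of every bracket by $\epsilon_j$, and insert $[\epsilon_jy=y]$ for each summed variable $y$.

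Over a local ring, the closed diagram
$$\underline\ell=\sum_{y_1,\dots,y_\ell}[y_1+\dots+y_\ell=1]\prod_{a<b}[y_ay_b=0]$$
has value $\ell$, since its solutions are the tuples of orthogonal idempotents with sum $1$. In particular $\underline0=[0=1]$.

**Definition 4.4.** Let $\mathsf{ZX\&}^\circ_R$ be the quotient of $\mathsf F(\mathbb A_R)$ by $\phi^{(j)}=\psi^{(j)}$, for each $j$ and each instance $\phi=\psi$ of [D.1] or [D.2] over $R_j$. Let $\mathsf{ZX\&}_R$ be its further quotient by:

- **[D.3]** $\underline\ell^{(i)}=\underline\ell^{(j)}$, for $i<j$ and $\ell$ zero or prime.

For local $R$, both props agree with Definition 4.1.

**Lemma 4.5.** $\mathsf{ZX\&}_R^\circ\cong\prod_j\mathsf{Mat}_{d_j}(\mathbb N)$.

*Proof.* The factorwise interpretation is sound, and it is full by Proposition 4.2. Let $\sim$ be the defining congruence. Each $\sim_j$ contains [D.1] and [D.2], so it relates any two diagrams with the same matrix. Apply Lemma 2.4. ∎

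Under this isomorphism, the interpretation in $\mathsf{Mat}_d(\mathbb N)$ sends $(M_j)_j$ to $\bigotimes_jM_j$.

**Theorem 4.6.** *For every finite ring $R\neq0$, the calculus $\mathsf{ZX\&}_R$ is sound and complete for its interpretation in $\mathsf{Mat}_d(\mathbb N)$. The following are equivalent:*

1. *$R$ is local.*
2. *$\mathsf{ZX\&}_R$ is universal.*
3. *The ZX& generators over $R$ are finitely axiomatisable.*

*Proof.* Soundness follows from Lemma 4.5 and the values of the $\underline\ell$. By Lemma 4.5 and [D.3], $a^{(i)}=a^{(j)}$ for every scalar $a\in\mathbb N$. Suppose that $\bigotimes_jM_j=\bigotimes_jM'_j$.

If this matrix is zero, some $M_i$ is zero, so the first tuple absorbs the scalar $0^{(i)}$. It then absorbs every $0^{(j)}$, and so equals $(0,\dots,0)$. The same holds for the second tuple.

Otherwise $M_j=\lambda_jM'_j$ for positive rationals $\lambda_j$ with product $1$. Write $\lambda_j=a_j/b_j$ in lowest terms, and put $P_j=M_j/a_j=M'_j/b_j$. By Bézout's identity, $P_j$ is an integer combination of $M_j$ and $M_j'$. Its entries are also nonnegative, so they lie in $\mathbb N$. In $\mathsf{ZX\&}_R$ we obtain
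$$(M_j)_j=\Big(\prod_ja_j\Big)^{(1)}(P_j)_j=\Big(\prod_jb_j\Big)^{(1)}(P_j)_j=(M'_j)_j.$$
This proves completeness.

Proposition 4.2 shows that condition 1 implies conditions 2 and 3. If $R$ is not local, split it as $R_1\times R'$ with $R'\ne0$. Every diagram is interpreted as a tensor product along this splitting. The indicator of $\{0,1\}\subseteq R$ has rank two, so condition 2 fails. The diagrams $\underline\ell^{(1)}$ and $\underline\ell^{(2)}$ meet the hypothesis of Lemma 3.3, so condition 3 fails. ∎

One further gate restores both properties. The **zero test** $\delta$ sends $0$ to $1$ and all other elements to $0$. Let $\mathbb A_R^\delta$ extend $\mathbb A_R$ by a unary operation $\delta$ and the following equations between terms, where $R=\{r_1,\dots,r_d\}$:

- **[Z.1]** $x\,\delta(x)=0$.
- **[Z.2]** $\delta(x-r_1)+\dots+\delta(x-r_d)=1$.
- **[Z.3]** $\delta(r)=0$, for each constant $r\ne0$.
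- **[Z.4]** $\delta(x)\,\delta(y)=\delta(x)\,\delta(\delta(x)y)$.

**Proposition 4.7.** *For every finite ring $R\ne0$, the interpretation $\mathsf F(\mathbb A_R^\delta)\to\mathsf{Mat}_d(\mathbb N)$ is an isomorphism.*

Appendix C proves this with the interpolation argument familiar from primal algebras [6].

**Theorem 4.8.** *Let $d\ge2$ and let $S$ be a commutative semiring with a given presentation. Then $\mathsf{Mat}_d(S)$ is presented by $\mathsf F(\mathbb A^\delta_{\mathbb Z/d})$ together with the weights $w_g$ and [W.1]–[W.3]. If $d$ is a prime power, $\mathsf{ZX\&}_{\mathbb Z/d}$ may replace $\mathsf F(\mathbb A^\delta_{\mathbb Z/d})$.*

*Moreover, $\mathsf{Mat}_d(S)$ is a finitely presented prop if and only if $S$ is a finitely presented semiring.*

The presentation combines Propositions 3.2, 4.2 and 4.7, and it is finite when that of $S$ is. Appendix D proves the remaining implication.

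**Corollary 4.9.** *If $S$ is a ring, every finite family of matrices that generates $\mathsf{Mat}_d(S)$ is finitely axiomatisable.*

*Proof.* The entries generate $S$, so $S$ is a finitely presented ring by Hilbert's basis theorem. Using a generator $m$ with $1+m=0$ in place of $-1$ gives a finite semiring presentation. Apply Theorem 4.8 and change generators. ∎

## 5 ZH

In this section the local factors of $R$ have pairwise coprime sizes $d_j$, with $d_j$ a power of the prime $p_j$. We fix an additive character $\chi:R\to\mathbb C^\times$ whose kernel contains no nonzero ideal. The two main examples are $\mathbb Z/d$ with $\chi(x)=e^{2\pi ix/d}$, and $\mathbb F_q$ with $\chi(x)=e^{2\pi i\operatorname{tr}(x)/p}$.

The group $\chi(R_j)$ consists of the $N_j$th roots of unity, where $N_j>1$ is a power of $p_j$. Let $O_j$ and $K_j$ be the ring and the field generated by these roots, and let $K$ be the compositum of the $K_j$.

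The **phase-free ZH generators** [13, 8] are the copy spiders and the H-boxes
$$H(x_1,\dots,x_n)=\nu\,\chi(x_1\cdots x_n),\qquad \nu=d^{-1/2}.$$
We also include the basis states. These are derivable over $\mathbb Z/d$. Over $\mathbb F_q$ they are derivable from the one extra state used in [8].

These matrices generate the same prop as the ZX& generators together with the effect $\chi$ and the scalar $\nu$. One inclusion is the formula for $H$. For the other, we have the matrix identities
$$\nu=\sum_{x,y}H(x,y)H(y)H(y),\qquad \chi(x_1\cdots x_n)=\nu\sum_yH(x_1,\dots,x_n),$$
$$[P=0]=\nu^2\sum_u\chi(uP).$$
If $P$ has integer coefficients, taken nonnegative modulo $d$, then $\chi(uP)$ is a product of characters of monomials. Taking $P$ to be $x+y-z$, $xy-z$ or $z-1$ gives addition, multiplication and the constant $1$.

Generators with at most three legs suffice for all this, and we regard the larger ones as abbreviations. By the translation principle of Section 2, we may work with $\chi$ and $\nu$.

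Let $\mathbb N[R_j]$ be the monoid semiring of the additive group $R_j$, with basis $z^r$ for $r\in R_j$.

**Lemma 5.1.** *Adjoin to $\mathsf{ZX\&}_R^\circ$ an effect $\chi$ with $\chi(0)=1$ and $\chi(x+y)=\chi(x)\chi(y)$. The result is isomorphic to $\prod_j\mathsf{Mat}_{d_j}(\mathbb N[R_j])$, with $\chi$ sent to $r\mapsto z^r$ in each factor.*

*Proof.* The two equations hold in the product. Using them, we can merge all occurrences of $\chi$ in an effect into exactly one. The effect is then $C;\chi$, where by Lemma 4.5 $C:n\to1$ is a tuple of $\mathbb N$-matrices. The entry $C_j(x,r)$ is the coefficient of $z^r$ in the $j$th interpretation at $x$. So the interpretation determines $C$, and every tuple of effects occurs. ∎

Evaluation $z^r\mapsto\chi(r)$ maps $\mathbb N[R_j]$ onto $O_j$, because $-1$ is a sum of $p_j$th roots of unity. Thus a diagram without $\nu$ has **components** $M_j$ over $O_j$, and its complex matrix is $\bigotimes_jM_j$. Every tuple of components occurs.

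For each $j$, fix a closed diagram $(-1)^{(j)}$ without $\nu$ whose $j$th component is $-1$ and whose other components are $1$.

**Lemma 5.2.** *If $\sqrt d\in K$, some closed diagram $\gamma$ without $\nu$ has value $\sqrt d$.*

*Proof.* We need $g_j\in O_j$ with product $\sqrt d$. For odd $p_j$, a power of the quadratic Gauss sum gives $g_j\in O_j$ with $g_j^2=\pm d_j$. Dividing $\sqrt d$ by these numbers leaves $h\in K$ with $h^2=\pm2^a$, where $2^a$ is the largest power of two dividing $d$.

Thus $h$ is an algebraic integer in $K\cap\mathbb Q(e^{2\pi i/8})$. If some $p_j=2$, this field lies in $K_j$, and we take $g_j=h\in O_j$. Otherwise this field is $\mathbb Q$, so $h=\pm1$, and we absorb $h$ into $g_1$. ∎

For example, over $\mathbb Z/d$ with $d\equiv1\pmod4$, Gauss's formula allows $\gamma=\sum_x\chi(x^2)$.

**Definition 5.3.** The prop $\mathsf{ZH}_R$ extends $\mathsf{ZX\&}_R$ by $\chi:1\to0$ and $\nu:0\to0$, subject to:

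- **[H.1]** $\chi(0)=1$ and $\chi(x+y)=\chi(x)\chi(y)$.
- **[H.2]** $\nu^2\sum_y\chi(xy)=[x=0]$.
- **[H.3]** $[e^2=e]\,\chi(\kappa e)=[e^2=e]$, for each nonzero $\kappa\in\ker\chi$.
- **[H.4]** $\nu\gamma=1$ if $\sqrt d\in K$, and $\nu\,[0=1]=[0=1]$ otherwise.
- **[H.5]** $(-1)^{(i)}=(-1)^{(j)}$, for $i<j$.

All these laws are sound. For [H.2], the character $y\mapsto\chi(xy)$ is nontrivial whenever $x\ne0$. For [H.3], every idempotent of $R$ is an integer multiple of $1$, by coprimality.

There are no instances of [H.3] over $\mathbb Z/d$, and none of [H.5] over a local ring.

Write $\mathbf d$ for the closed diagram $\sum_y1$. Setting $x=0$ in [H.2] gives
$$\nu^2\mathbf d=1.\tag{4}$$

**Lemma 5.4.** *Two diagrams without $\nu$ that have the same components are equal in $\mathsf{ZH}_R$.*

This is proved in Appendix E.

**Theorem 5.5.** *The calculus $\mathsf{ZH}_R$ is sound and complete for its interpretation in complex matrices. Its image consists of the matrices $d^{-a/2}\bigotimes_jM_j$, with $a\in\mathbb N$ and $M_j$ over $O_j$. Its generators are finitely axiomatisable if and only if $R$ is local.*

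*In particular, phase-free ZH has a finite complete axiomatisation over every finite field. It has one over $\mathbb Z/d$ exactly when $d$ is a prime power.*

*Proof.* Soundness and the description of the image were established above.

First take two diagrams without $\nu$ such that $\bigotimes_jM_j=\bigotimes_jM'_j$. Lemma 5.4 lets us calculate with their tuples of components. By [D.3] and [H.5], $a^{(i)}=a^{(j)}$ for every integer $a$. If the common matrix is zero, both tuples equal $(0,\dots,0)$, as in Theorem 4.6.

Otherwise $M_j=\lambda_jM_j'$, with $\lambda_j\in K_j$ and $\prod_j\lambda_j=1$. Each $\lambda_j$ therefore also lies in the compositum of the other $K_i$. Since the $N_j$ are pairwise coprime, $\lambda_j$ is rational. Write $\lambda_j=a_j/b_j$ in lowest terms. By Bézout's identity, $P_j=M_j/a_j=M_j'/b_j$ has entries in $O_j$. Both tuples then equal $(\prod_ja_j)^{(1)}(P_j)_j$. This proves completeness for diagrams without $\nu$.

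Now take arbitrary diagrams $\nu^af$ and $\nu^bg$ with the same matrix, where $f,g$ contain no $\nu$. It suffices to rewrite them so that $a=b$, because the preceding case then applies. Equation (4) lets us raise either exponent by two. There are three cases.

- If $\sqrt d\in K$, then [H.4] lets us raise either exponent by one.
- If $\sqrt d\notin K$ and the matrix is nonzero, comparing a nonzero entry gives $d^{(a-b)/2}\in K$. So $a-b$ is even.
- If $\sqrt d\notin K$ and the matrix is zero, then $f=[0=1]f$ by completeness without $\nu$. So [H.4] gives $\nu f=f$, and likewise $\nu g=g$.

This proves completeness.

For local $R$, Definition 5.3 has finitely many equations. Otherwise, split $R=R_1\times R'$. Interpret $\chi$ in each factor by restriction, and $\nu$ by $|R_1|^{-1/2}$ and $|R'|^{-1/2}$ respectively. Lemma 3.3 then applies, using $\underline\ell^{(1)}$ and $\underline\ell^{(2)}$. ∎

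**Remark 5.6.** The law [H.4] is independent of the others, since it alone changes the parity of the number of occurrences of $\nu$.

For a prime $d\equiv1\pmod4$, replacing $\chi(x)$ by $\chi(ax)$ with $a$ a quadratic non-residue negates $\sum_x\chi(x^2)$. So a rule set that is sound for every primitive $d$th root of unity, with $\nu=d^{-1/2}$ fixed, cannot be complete. According to a remark in [13, §3], the results there hold for any choice of root. The rules proposed there therefore need to be supplemented in these dimensions.

## 6 Conclusion

The ZX&-calculus has a complete axiomatisation over every finite ring, and a finite one precisely over the local rings. The only obstruction is the transfer of scalars between local factors, and a zero test removes it.

Several questions remain. We have shown that [D.1], [D.2] and [H.4] cannot in general be dropped, but we have not minimised the underlying laws [F.1]–[F.3]. Our normal forms are exponentially large, so it would be useful to find fragments with short derivations. Finally, Theorem 5.5 assumes that the local factors have coprime sizes. Without this assumption, irrational scalars can pass between factors, and we do not know an equally explicit set of equations for those transfers.

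## A Proof of Proposition 2.3

We show that effects of $\mathsf F(\mathbb T)$ correspond bijectively to isomorphism classes of marked algebras.

**Every effect has the stated form.** Write $\hat f(x,y)$ for the effect obtained by bending the outputs $y$ of $f$. The generators bend as follows:

- An operation gives $[o(x)=y]$.
- The maps $\Delta$ and $\nabla$ give $[x=y_1][x=y_2]$ and $[x_1=y][x_2=y]$.
- The maps $!$ and $\eta$ give $1$.
- Identities and symmetries give products of brackets between variables.

Tensor products become products. The snake equation gives $\widehat{f;g}(x,z)=\sum_y\hat f(x,y)\hat g(y,z)$. Induct on the diagram, and move the sums to the front.

**The assignment is well defined.** Let $\mathcal C$ be the opposite of the category of finitely presented $\mathbb T$-algebras. It has finite limits. If $U$ is the free algebra on one generator, then $U^n$ in $\mathcal C$ is the free algebra on $n$ generators.

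In the category of isomorphism classes of spans in $\mathcal C$, the diagonal and terminal map of $U$ and their converses satisfy [F.1]. The operations $U^n\to U$ satisfy [F.2] and [F.3]. We obtain a symmetric monoidal functor out of $\mathsf F(\mathbb T)$.

This functor sends $\sum_y\prod_i[s_i=t_i]$ to $U^n\leftarrow A\to1$, where $A$ is the joint equaliser of the pairs $s_i,t_i$. As an algebra, $A$ is $\langle x,y\mid s_i=t_i\rangle$, and the left leg is its marking. Equal effects thus have isomorphic marked algebras.

**It is surjective.** Given a finite presentation with generators $y$ and marks $a_i(y)$, add generators $x_i$ and relations $x_i=a_i(y)$.

**It is injective.** Let $P$ be a product of brackets, and consider the pairs of terms $(u,v)$ such that $P=P[u=v]$. By Lemma 2.2, this relation is reflexive and symmetric. For a related pair, the same lemma allows $u$ to be replaced by $v$ in any effect multiplied by $P$. This gives transitivity. Applied to $P=P[o(\dots,u,\dots)=o(\dots,u,\dots)]$, it also gives compatibility with each operation.

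The relation contains each pair occurring in $P$, since $[s=t][s=t]=[s=t][t=t]=[s=t]$. Hence *$P$ absorbs the bracket of every equation that holds in the algebra it presents.*

Now let $P(x,y)$ and $Q(x,z)$ present isomorphic marked algebras, with $y$ and $z$ disjoint. The isomorphism and its inverse express $z$ by terms $g(x,y)$ and $y$ by terms $f(x,z)$. Put
$$P'=P\prod_i[z_i=g_i],\qquad Q'=Q\prod_i[y_i=f_i].$$
These generate the same congruence on the free algebra on $x,y,z$, namely the kernel of its map onto the common algebra. Each therefore absorbs the other, so $P'=P'Q'=Q'$. Finally, Lemma 2.2 gives
$$\sum_yP=\sum_{y,z}P'=\sum_{y,z}Q'=\sum_zQ.\qquad∎$$

## B Proof of Proposition 3.2

We show that the weights and [W.1]–[W.3] turn $\mathsf{Mat}_d(\mathbb N)$ into $\mathsf{Mat}_d(S)$.

The pairs $(x,y)$ and $(x\vee y,x\wedge y)$ have equally many nonzero entries, so [W.2] is sound. The other two laws are sound by the definition of weights and by (1). Fullness also follows from (1).

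For faithfulness, first omit [W.3] and take $S=\mathbb N[G]$. Consider two effects with the same matrix, and let $g_1,\dots,g_h$ be the generators occurring in them. Move all weights to the end of each diagram, and insert extra weights by [W.1]. For a common $k\ge2$, each effect then has the form
$$C;\big(w_{g_1}^{\otimes k}\otimes\dots\otimes w_{g_h}^{\otimes k}\big),$$
where $C$ is a matrix over $\mathbb N$.

By [W.2], the effect $w_g^{\otimes k}$ absorbs the comparator $(x,y)\mapsto(x\vee y,x\wedge y)$ on any two adjacent wires. It therefore absorbs the bubble-sort network. Every wire of this network meets a comparator, so the network sends each word with $a$ nonzero letters to $1^a0^{k-a}$.

Insert this network before each block of weights, and compose it into $C$. Now $C$ vanishes unless every output block has the form $1^a0^{k-a}$. Moreover, its entry at input $r$ and output
$$(1^{a_1}0^{k-a_1},\dots,1^{a_h}0^{k-a_h})$$
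is the coefficient of $g_1^{a_1}\cdots g_h^{a_h}$ in the entry of the effect at $r$. The two effects thus have the same $C$ and are equal. So [W.1] and [W.2] present $\mathsf{Mat}_d(\mathbb N[G])$.

Let $\sim$ be the congruence on this prop generated by [W.3]. The semiring congruence $\approx$ of Lemma 3.1 contains every pair $(P_i,Q_i)$. It therefore relates any two polynomials with the same image in $S$. By that lemma, $\sim$ relates any two matrices with the same image in $\mathsf{Mat}_d(S)$. ∎

## C Proof of Proposition 4.7

We show that $\mathsf F(\mathbb A_R^\delta)\cong\mathsf{Mat}_d(\mathbb N)$ by computing the finitely presented algebras of the theory.

Equation [Z.2] at $x=0$, together with [Z.3], gives $\delta(0)=1$. Thus $\delta$ provably takes its intended value on every constant.

For $r\in R^m$, let $E_r$ be the term $\delta(v_1-r_1)\cdots\delta(v_m-r_m)$. These terms have three properties:

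- They add up to $1$, by [Z.2].
- They satisfy $E_rv_i=E_rr_i$, by [Z.1].
- They satisfy $E_r\delta(t)=E_r\delta(E_rt)$ for every term $t$, by one use of [Z.4] for each factor.

We claim that $E_rt=E_r\,t(r)$ for every term $t$, where $t(r)\in R$ is its value at $r$. Induct on $t$. Variables, constants, sums and products are immediate. For the zero test,
$$E_r\delta(t)=E_r\delta(E_rt)=E_r\delta(E_r\,t(r))=E_r\delta(t(r)).$$
Adding over $r$ shows that each term is determined by the function it defines. Every function occurs, since $E_r$ defines the indicator of $r$. So the free algebra on $m$ generators is $R^{R^m}$, with pointwise operations.

Impose finitely many relations $f_a=0$, with common zero set $Z\subseteq R^m$. In the quotient $\prod_a\delta(f_a)=1$, and this product is the indicator of $Z$. Hence functions that agree on $Z$ become equal. Conversely, restriction to $Z$ is a homomorphism satisfying the relations. The quotient is therefore $R^Z$.

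Thus the marked algebra of an effect is $R^Z$, marked by a projection $Z\to R^n$. The fibre sizes of this projection are the entries of the matrix, and they determine the marked algebra up to isomorphism. Proposition 2.3 gives faithfulness.

For large enough $m$, any prescribed fibre sizes are realised by some subset $Z\subseteq R^m$. Every subset is the zero set of a term, which gives fullness. ∎

## D Proof of Theorem 4.8

It remains to show that $S$ is finitely presented if $\mathsf{Mat}_d(S)$ is.

Let $\Sigma$ and $E$ be the generators and equations of a finite presentation. By Proposition 4.7, finitely many matrices $M_1,\dots,M_l$ generate $\mathsf{Mat}_d(\mathbb N)$. Choose $\Sigma$-diagrams $f_i$ for their images in $\mathsf{Mat}_d(S)$.

Assign to each member of $\Sigma$ a matrix of fresh indeterminates. Let $V$ be the semiring on these indeterminates subject to the entrywise forms of $E$ and of the equations $f_i=M_i$. Then $V$ is finitely presented.

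By construction, there is a prop morphism $F:\mathsf{Mat}_d(S)\to\mathsf{Mat}_d(V)$ that commutes with the maps from $\mathsf{Mat}_d(\mathbb N)$. Sending each indeterminate to the corresponding actual entry defines $\pi:V\to S$. Applying $\pi$ entrywise after $F$ gives the identity, since it does so on $\Sigma$.

Let $\sigma:S\to V$ be the action of $F$ on scalars. Since $F$ preserves basis states and basis effects, it acts on every matrix entrywise by $\sigma$. The map $\sigma$ preserves $0$, $1$ and products. It also preserves sums, because $a+b$ is the composite of $|0\rangle+|1\rangle$ with $a\langle0|+b\langle1|$.

The image of $\sigma$ contains all the indeterminates, so $\sigma$ is surjective. It is injective because $\pi(\sigma(a))=a$. Hence $S\cong V$. ∎

## E Proof of Lemma 5.4

We show that a diagram without $\nu$ is determined in $\mathsf{ZH}_R$ by its components.

Lemma 5.1 and [H.1] give a prop morphism
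$$\prod_j\mathsf{Mat}_{d_j}(\mathbb N[R_j])\longrightarrow\mathsf{ZH}_R.$$
Let $\sim$ relate tuples with the same image. Lemmas 2.4 and 3.1 give congruences $\sim_j$ on the factors and $\approx_j$ on the semirings $\mathbb N[R_j]$. By those lemmas, it suffices to show that $\approx_j$ relates any two elements with the same value in $O_j$.

Fix $j$, and put $p=p_j$ and $N=N_j$. For $r\in R_j$, let $\theta_r:R_j\to R_j$ send $0$ to $0$ and everything else to $r$. The tuple $\theta_r^{(j)}$ is the constant function $0$ in all other factors.

**The kernel of $\chi$.** Let $\kappa\in R_j\cap\ker\chi$ be nonzero. Precomposing [H.3] with $\theta_1^{(j)}$ gives $w_{z^\kappa}^{(j)}\sim w_1^{(j)}$, so $z^\kappa\approx_j1$. Consequently
$$z^r\approx_jz^{r'}\quad\text{whenever }\chi(r)=\chi(r').\tag{5}$$
Choose $r_0\in R_j$ such that $\chi(r_0)$ is a primitive $N$th root of unity, and put
$$\zeta=z^{r_0},\qquad \Phi=1+\zeta^{N/p}+\dots+\zeta^{(p-1)N/p}.$$

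**The cyclotomic relation.** Let $s$ generate a minimal nonzero ideal of $R_j$, and let $B=\sum_{y\in R_j}z^{sy}\in\mathbb N[R_j]$. This ideal is annihilated by $p$ and is not contained in $\ker\chi$. So $y\mapsto\chi(sy)$ maps $R_j$ onto the $p$th roots of unity, with fibres of size $d_j/p$. By (5),
$$pB\approx_jd_j\Phi.\tag{6}$$

From [H.2] and (4) we have $\sum_y\chi(xy)\sim\mathbf d\,[x=0]$. Precompose both sides with $\theta_s^{(j)}$, and then multiply both by the effect $w_p^{(j)}$.

In each factor $i\ne j$, both sides are now the constant effect $d_i$. In factor $j$, both have value $d_j$ at $0$. At every nonzero input of that factor, the left side has value $pB$ and the right side has value $0$. By (6) and Lemmas 3.1 and 2.4, we get
$$\mathbf d\,w_\Phi^{(j)}\sim\mathbf d\,w_0^{(j)}.$$
The scalar $\mathbf d$ is invertible in $\mathsf{ZH}_R$ by (4), so it cancels. Thus $\Phi\approx_j0$.

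**Conclusion.** In $\mathbb N[R_j]/{\approx_j}$, the relation $\Phi=0$ gives $1$ an additive inverse, so this quotient is a ring. The same relation says that $\zeta$ is a root of the $N$th cyclotomic polynomial. There is therefore a ring map
$$O_j\longrightarrow\mathbb N[R_j]/{\approx_j},\qquad \chi(r_0)\mapsto\zeta.$$
By (5), it sends each $\chi(r)$ to the class of $z^r$. The quotient map from $\mathbb N[R_j]$ thus factors through evaluation in $O_j$, as required. ∎
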